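# Finiteness for tree automata with global constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tree automaton with global constraints can require the subterms reaching given states to be equal, or different, however far apart they are. In particular it can express keys. Emptiness has been known to be decidable since 2010, whereas finiteness had been decided only for subclasses. We show that finiteness is decidable for the full model, denoted TABG, which also has tests between brothers and compares terms modulo a flat theory. More precisely, the problem is Ackermann-complete. The proof treats the occurrences of a subterm as interchangeable and counts them by state. In contrast, it is undecidable whether the number of occurrences of one given letter in the accepted terms is bounded.

## Introduction

A global constraint compares the subterms of a tree at positions selected by the run of a tree automaton. The constraint $q\approx q'$ asks the subterms reaching $q$ to be equal to those reaching $q'$, and $q\not\approx q'$ asks them to differ. The special case $q\not\approx q$ is a key, as found in XML schemas. Automata with such constraints, but without keys, were introduced by Filiot, Talbot and Tison [9]. Barguñó, Creus, Godoy, Jacquemard and Vacher [1, 2] added keys and Boolean combinations (the model TAG), and then tests between brothers and flat theories (the model TABG). They proved that emptiness is decidable.

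The *finiteness problem* asks whether an automaton accepts finitely many terms. Creus, Gascón and Godoy [5] record it as open for TAG and solve it for a subclass. We know of no later solution. The obstacle is that the emptiness proof only removes parts of a run. To show that a language is infinite one has to repeat parts of a run, and keys forbid repetition.

Our starting point is an idea that Jacquemard, Segoufin and Dimino [11] use to relate two-variable logic on data trees to counter automata. They consider many simultaneous runs of one automaton, one for each data value. Since these runs are interchangeable, it is enough to count how many are in each state. Runs available in unlimited supply need not be counted at all. We apply this to the runs on the different occurrences of one subterm. Those that meet no key can be copied at will, and the others are counted. The counters are small near the leaves, and an increase of the counters towards the root yields a larger accepted term.

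The first step (Section 2) turns this into an explicit bound on the terms of a finite language. With [2], this already gives decidability. The second step (Section 3) shows that an infinite language has a term exceeding the bound by a controlled amount. The last step (Section 4) goes back from counters to keys and gives a matching lower bound. Together they prove the following.

**Theorem 1.** *Finiteness is decidable for TABG, hence for TAG. For TABG it is Ackermann-complete.*

Finiteness is boundedness of the total number of letters. We also show that the same question for a single letter is undecidable, already for TAG (Proposition 4).

**Related work.** Finiteness was known to be decidable with tests between brothers only [3] and with global equalities only [9, 10]. It is decidable in triple exponential time for conjunctions of disequalities forming a reflexive relation [5].

Vectors counting the states at the occurrences of a subterm also appear in [1, 2]. There, all subterms at one height are replaced in parallel by smaller ones, using Higman's lemma. We modify a single path at a time, and we both enlarge and shrink terms.

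Several of our tools are classical. Repeating a factor along which counters increase goes back to Karp and Miller [12]. Our rank is a form of the Strahler number [7]. Lemma 3 is a variant of the bounds for Dickson's lemma in [8]. Keys are used to control counter updates in [4, 11], and machines running on a budget appear in [14]. The contrast between Theorem 1 and Proposition 4 resembles the one between termination and boundedness of reset nets [6].

## 1. Preliminaries

**Terms and flat theories.** Terms are built over a finite ranked alphabet $\Sigma$. A position is *inner* if it is not a leaf. The *size* of a term is its number of inner positions. Constants and variables have height $0$.

A *flat theory* $E$ is a finite set of equations whose two sides have the same variables and the same height, which is at most $1$. Examples are $f(x,y)=f(y,x)$ and $f(x,x)=g(x)$. We write $\equiv$ for equality modulo $E$. The reader may take $E=\emptyset$ on a first reading. The next lemma is a version of the replacement lemma of [2, Section 2].

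**Lemma 2.** *Equivalent terms have the same height. Let $s,t$ be non-constant ground terms. Obtain $\hat s,\hat t$ by replacing their non-constant arguments with variables, where two arguments receive the same variable iff they are equivalent. Then $s\equiv t$ iff $\hat s\equiv\hat t$, and in that case $\hat s$ and $\hat t$ have the same variables.*

*Proof.* Applying an equation preserves height and variables. If $\hat s\equiv\hat t$, substituting a representative for each variable gives $s\equiv t$. Conversely, abstract in the same way every term of a derivation from $s$ to $t$. A step at the root remains an instance of the same equation. A step below the root either leaves the abstraction unchanged or replaces a constant by an equivalent one. ∎

**Automata.** A TABG is a tuple $\mathcal A=(Q,\Sigma,Q_f,\Delta,E,C)$, where $Q$ is a finite set of states, $Q_f\subseteq Q$, and $E$ is a flat theory. A rule of $\Delta$ has the form $f(q_1,\dots,q_m)\to q$ and carries a set of *brother tests* $i\approx j$ or $i\not\approx j$. The constraint $C$ is a Boolean combination of atoms $q\approx q'$ and $q\not\approx q'$.

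A *run* labels the positions of a term with rules in the usual way. At each position the arguments must satisfy the brother tests modulo $E$. The state of a position is the target of its rule. The run satisfies $q\approx q'$ (resp. $q\not\approx q'$) if any two distinct positions with states $q$ and $q'$ carry equivalent (resp. inequivalent) subterms. It is *accepting* if it satisfies $C$ and the state of the root is in $Q_f$. The terms with an accepting run form the language $L(\mathcal A)$. A TAG is a TABG with no brother tests and with $E=\emptyset$.

Throughout, $d=|Q|$, and $n\ge2$ is the size of $\mathcal A$. Thus $n$ bounds $d$, $|\Sigma|$ and all arities.

**Fast-growing functions.** Let $F_0(x)=x+1$, $F_{j+1}(x)=F_j^{x+1}(x)$ and $F_\omega(x)=F_{x+1}(x)$, where exponents denote iteration. The class Ackermann consists of the problems decidable in time $F_\omega(p(n))$ for some primitive recursive $p$. Hardness refers to primitive recursive reductions [13].

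Let $j\ge3$ and $x\ge2$. Composing $F_j$ with fixed elementary functions, or iterating it a number of times elementary in $x$, gives a value at most $F_{j+O(1)}(x)$. We use this freely. All constants hidden in $O(1)$ are absolute. Vectors are compared componentwise.

**Lemma 3.** *Let $m\ge3$, $y\ge\max(k,2)$ and $y_i=F_m^i(y)$. Let $v_0,\dots,v_{\ell-1}\in\mathbb N^k$ be a sequence coloured with at most $y$ colours. Suppose that for every $i$:*

- *the entries of $v_i$ are at most $y_i$;*
- *at most $y_i$ indices $j>i$ have the colour of $i$ and satisfy $v_j\ge v_i$.*

*Then $\ell\le y_\ell\le F_{m+2k+3}(y)$.*

*Proof.* We use induction on $k$. Put $G=F_{m+2k+1}$. Cut the sequence just before the first occurrence of each colour. This gives at most $y$ blocks. We show that $y_{i'}\le G^2(y_i)$ for each block $[i,i')$. It follows that
$$y_\ell\le G^{2y}(y)\le F_{m+2k+2}^2(y)\le F_{m+2k+3}(y).$$

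Call $j\in(i,i')$ *exceptional* if $v_j$ is at least the first vector of its colour. That first vector has index at most $i$, so there are at most $y\,y_i$ exceptional indices.

If $k=0$, every $j\in(i,i')$ is exceptional. Hence $y_{i'}\le F_m^{y_i^2+1}(y_i)\le G^2(y_i)$.

If $k>0$, each non-exceptional $v_j$ has a coordinate of value less than $y_i$. Delete that coordinate and record its number and value in the colour. Give each exceptional index a colour of its own and delete any coordinate. The indices in $(i,i')$ now carry vectors of $\mathbb N^{k-1}$, with at most $2y_i^3\le y_{i+1}$ colours. They satisfy the hypotheses with $y_{i+1}$ in place of $y$. Hence $y_{i'}\le G(y_{i+1})\le G^2(y_i)$. ∎

**Bounding one letter.** One might try to decide finiteness by bounding each letter separately. This cannot be done.

**Proposition 4.** *Given a TAG and a letter $g$, it is undecidable whether the number of occurrences of $g$ in accepted terms is bounded. This holds even if the constraint is the conjunction of one equality and one key.*

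*Proof.* Let $\mathcal M$ be a deterministic Minsky machine, started in state $p_0$ with all counters at zero. It is undecidable whether the sum of its counters stays bounded: halting reduces to this by adding a counter of steps.

Add to $\mathcal M$ a counter $\mathsf{pool}$, from which increments take their unit and to which decrements return it. Every transition is now a *move* $(p,c\to c',p')$ of one unit, or a test $(p,c=0,p')$ with $c\ne\mathsf{pool}$. Say that $\mathcal M$ *exhausts* $N$ if, started with $N$ units in the pool, it reaches a configuration with an empty pool. This happens iff the original sum reaches $N$.

The alphabet $\Gamma$ has a constant $\mathsf{stop}$, a unary letter $\mathsf{succ}$, a unary letter for each test and a ternary letter for each move. The states are the control states, the counters, and two states $\top$ and $\mathsf{key}$. For every $f\in\Gamma$ we have $f(\top,\dots,\top)\to\top$ and $f(\top,\dots,\top)\to\mathsf{key}$. The other rules follow, where $e$ ranges over counters.

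- For a move $\tau=(p,c\to c',p')$: $\ \tau(p',p_0,\top)\to p$, $\ \tau(e,\mathsf{pool},\top)\to e$, and the *moving rule* $\tau(c',\top,\mathsf{key})\to c$.
- For a test $\tau=(p,c=0,p')$: $\ \tau(p')\to p$, and $\tau(e)\to e$ for $e\ne c$.
- $\mathsf{stop}\to p$ for every control state $p$, and $\mathsf{stop}\to e$ for $e\ne\mathsf{pool}$.

A *witness for $N$* is a term with $N+1$ runs, one reaching $p_0$ and $N$ reaching $\mathsf{pool}$, such that no two of them use a moving rule at the same position. We claim that $N$ has a witness iff $\mathcal M$ exhausts $N$.

Take a smallest witness for $N$ and read its leftmost branch from the root. By the first run, this branch spells a path of $\mathcal M$ followed by $\mathsf{stop}$. At each of its positions, counting the other $N$ runs by state gives a valuation of the counters. At each move some run uses the moving rule, since otherwise the second argument would be a smaller witness for $N$. Hence exactly one does. The valuations therefore form an execution of $\mathcal M$, and it ends with an empty pool.

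Conversely, $\mathsf{stop}$ is a witness for $0$. If $\mathcal M$ exhausts $N>0$, it also exhausts $N-1$, which has a witness by induction. Spell the execution for $N$ on the leftmost branch, let each of the $N$ runs follow one unit, and use the witness for $N-1$ as every second argument. This proves the claim.

Now add states $\alpha,\beta$ and a final state $q_f$. Duplicate the rules with target $\mathsf{pool}$ using target $\alpha$, and those with target $p_0$ using target $\beta$. Add letters $g,g_0$ with rules $g(\alpha,q_f)\to q_f$ and $g_0(\beta)\to q_f$. The constraint is $\alpha\approx\beta\wedge\mathsf{key}\not\approx\mathsf{key}$.

An accepted term with $N$ occurrences of $g$ has the form $g(s,g(s,\dots g_0(s)\dots))$. Because of the key, its runs on $s$ form a witness for $N$. Conversely, given a witness, replace its outermost third arguments by pairwise distinct terms $\mathsf{succ}^i(\mathsf{stop})$. The key is then satisfied. So the possible numbers of occurrences of $g$ are exactly the numbers that $\mathcal M$ exhausts. ∎

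We end with a normal form, a simple version of one in [2]. A TABG is *conjunctive* if $C$ is a conjunction of atoms.

**Lemma 5.** *From a TABG $\mathcal A$ one can compute, in elementary time, finitely many conjunctive TABG whose languages have union $L(\mathcal A)$.*

*Proof.* Put $C$ in disjunctive normal form and treat each disjunct separately. A literal $\neg(q\approx q')$ says that two distinct positions with states $q,q'$ carry inequivalent subterms. The automaton guesses these positions with two new marks. Its states record the marks at and below the current position, so it can check that each mark is placed once and correctly. Replace the literal by the atoms $\not\approx$ between the states placing the first mark and those placing the second. Treat $\neg(q\not\approx q')$ in the same way with $\approx$. Impose each original positive atom on all pairs of refinements of its two states. ∎

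In Sections 2 and 3 we therefore assume that $\mathcal A$ is conjunctive.

## 2. From finite languages to bounded terms

This section proves the following bound.

**Theorem 6.** *If $L(\mathcal A)$ is finite, then all its terms have size at most $F_{2d+O(1)}(n)$.*

Decidability of finiteness follows. Indeed, a product construction gives a TABG for the terms of $L(\mathcal A)$ exceeding the bound, and emptiness of TABG is decidable [2].

The idea is to take all occurrences of a subterm, follow a path downwards from them, and attach copies of that same subterm at the end of the path. This never creates an unwanted equality between different subterms. The only danger is to use a key twice. We avoid it in two ways. Along a path that branches little, we count the runs that meet a key and wait for the counters to increase. Where the term branches a lot, we choose a path that all these runs leave.

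### 2.1. Classes and grafts

Fix an accepting run on a non-constant term $t$.

A *class* is a maximal set of inner positions carrying equivalent subterms. These subterms have a common height, the height of the class. So the positions of a class have disjoint subtrees. Let $\mathrm{Ch}(u)$ be the set of classes of the inner children of a position of $u$. By Lemma 2 it does not depend on the position. Its elements are the *children* of $u$.

A *path* is a sequence of classes $u_0,\dots,u_k$ with $u_{i+1}\in\mathrm{Ch}(u_i)$. Its *bundles* are the non-empty sets
$$X_0=u_0,\qquad X_{i+1}=\{x\in u_{i+1} : \text{the parent of } x \text{ is in } X_i\}.$$
For a set $X$ of positions, the vector $\#X\in\mathbb N^Q$ counts them by state.

The *rank* of $u$ is $0$ if $u$ has no children. Otherwise let $r$ be the largest rank of its children. The rank of $u$ is $r+1$ if two distinct children have rank $r$, and $r$ otherwise. A *thread* is a path whose classes all have the same rank. A class has at most one child of its own rank. If its rank $r$ is positive, following such children as long as possible leads to a class with two children of rank $r-1$.

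A *key position* is a position whose state $q$ has the atom $q\not\approx q$ in $C$. If $q\approx q'$ is in $C$ and both states occur in the run (possibly $q=q'$), then all positions with state $q$ or $q'$ carry equivalent subterms. If these positions are inner, their class is called *rigid*. There are at most $d$ rigid classes.

Take a path $u_0,\dots,u_k$ with $k\ge1$, a class $w$, and a state-preserving map $\varphi:X_k\to w$. The corresponding *graft* replaces, simultaneously for all $x\in X_k$, the subterm and subrun at $x$ by a copy of the original ones at $\varphi(x)$. Let $t'$ be the result. The set $X_0\cup\dots\cup X_{k-1}$ is the *spine*. Each position of $t'$ has an *origin* in $t$: the copied position if it lies in a copy, and itself otherwise. A position and its origin carry the same rule.

**Lemma 7.** *Suppose that none of $u_1,\dots,u_{k-1}$ is rigid, and that no key position is the origin of two positions outside the spine. Suppose also that one of the following holds.*

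*(a) $w=u_0$, and $u_0$ is not rigid.*

*(b) $w$ has smaller height than $u_0$, $\ w\notin\mathrm{Ch}(u_{k-1})$, and no position of $t'$ has its origin in a class whose set of children is*
$$S=(\mathrm{Ch}(u_{k-1})\setminus\{u_k\})\cup\{w\}.$$

*Then $t'\in L(\mathcal A)$. In case (a), $t'$ has $k$ more classes than $t$.*

*Proof.* Give each inner position of $t'$ a *name*. For $i<k$, the positions of $X_i$ get a new name $u'_i$. Every other inner position is named by the class of its origin, and we call such names *old*. We prove:

$(\star)$ Two inner positions of $t'$ carry equivalent subterms iff they have the same name.

For an inner position of $t$, define its *pattern* by replacing the non-constant arguments of its subterm by their classes, viewed as variables. Define patterns in $t'$ in the same way, using names. The pattern of a position of $t'$ is obtained from that of its origin by a renaming that depends only on its name:

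| Name | Renaming |
|---|---|
| $u'_i$ with $i<k-1$ | $u_{i+1}\mapsto u'_{i+1}$ |
| $u'_{k-1}$ | $u_k\mapsto w$ |
| old | $u_0\mapsto u'_0$ |

For the last row, note that the origin of a position in a copy has no child in $u_0$, by height. Each renaming is injective on the variables of the pattern. For the second row this uses $w\notin\mathrm{Ch}(u_{k-1})$, which in case (a) follows from heights.

Positions with the same name have origins in the same class, and the same renaming. By Lemma 2 their patterns are equivalent.

Conversely, take two positions with equivalent patterns. These patterns have the same variables.

- Suppose one position is named $u'_i$ with $i<k-1$. Then both patterns contain $u'_{i+1}$, so both positions lie in $X_i$.
- Suppose one is named $u'_{k-1}$ and the other has an old name $z$. In case (a), the first pattern contains $u_0$ and the second does not. In case (b), the variables of the first form the set $S$, and $u'_0\notin S$, so $\mathrm{Ch}(z)=S$. Both situations are impossible.
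- Suppose both names are old. Undoing the common renaming and applying Lemma 2 shows that the origins lie in the same class.

So names agree exactly when patterns are equivalent. Induction on the larger height of the two subterms, using Lemma 2, now gives $(\star)$.

We check acceptance. The rule at the root is unchanged. Brother tests hold by $(\star)$, since the renamings are injective and constants are unchanged.

Take two distinct positions of $t'$ with equivalent subterms. Their origins also carry equivalent subterms. If the origins are distinct, no atom $\not\approx$ relates their states. If the origins coincide, then by $(\star)$ both positions lie outside the spine, so the origin is not a key position. Hence all atoms $\not\approx$ hold.

All positions with origin in a given rigid class have the same name. This includes a rigid $u_0$ in case (b), as no position of $u_0$ is then copied. Since constants are unchanged, all atoms $\approx$ hold.

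Finally, in case (a) every old name still occurs. The classes reachable from $u_0$ occur in each copy, and the other classes keep their positions. By $(\star)$ there are $k$ additional classes. ∎

### 2.2. Bounding threads

Assume that $L(\mathcal A)$ is finite and contains a non-constant term. Choose $t\in L(\mathcal A)$ with the largest number of classes, and fix an accepting run. Then no graft satisfies the hypotheses of Lemma 7 with case (a).

Call a position *keyed* if its subtree, including the position itself, contains a key position. Call it *free* otherwise. Let $\kappa(u)$ be the set of states of the free positions of a class $u$.

A position is *$r$-low* if it is a leaf or its class has rank less than $r$. Let $D(r)$ be $n$ plus the number of classes of rank less than $r$. Two key positions with the same state carry inequivalent subterms, so
$$\text{there are at most } d\,D(r) \text{ key positions that are $r$-low.}\tag{1}$$

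**Lemma 8.** $D(r+1)\le F_{2d+O(1)}(D(r))$.

*Proof.* Take a thread of rank $r$, extend it downwards as far as possible, and number it from the bottom as $z_0,\dots,z_\ell$. A *side child* is an $r$-low child of a position of some $z_i$. Every other child of a position of $z_i$ lies in $z_{i-1}$.

Call $i$ *blocked* if $z_i$ is rigid or some position of $z_i$ has a keyed side child. Side children have pairwise disjoint subtrees, so by (1) at most $dD(r)+d$ indices are blocked.

Let $v_i\in\mathbb N^Q$ count the keyed positions of $z_i$ by state. Their subtrees are disjoint. Each contains a key position that is $r$-low or lies in one of $z_0,\dots,z_i$. Hence the entries of $v_i$ are at most $d(D(r)+i+1)$. Colour $i$ by $\kappa(z_i)$ together with the number of blocked indices at most $i$.

Suppose that $i<j$ have the same colour and $v_i\le v_j$. Then none of $i+1,\dots,j$ is blocked. Consider the path $z_j,\dots,z_i$ and put $w=z_j$. The last bundle is a subset of $z_i$. Map its free positions to free positions of $z_j$, and its keyed positions injectively to keyed positions of $z_j$, preserving states. This is possible because $\kappa(z_i)=\kappa(z_j)$ and $v_i\le v_j$.

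We check the condition on keys in Lemma 7. A key position that is copied lies in the subtree of a keyed position of $z_j$, so it is copied only once. Its original is either removed or on the spine, because the side children of spine positions are free. So it is the origin of only one position outside the spine. Moreover, none of $z_{i+1},\dots,z_j$ is rigid. Thus Lemma 7(a) applies, a contradiction.

There is therefore no such pair $i<j$. The number of colours is at most $2^d(dD(r)+d+1)$. Lemma 3, with $m=3$ and $y=F_3(D(r))$, gives $\ell+1\le F_{2d+6}(y)$.

Consequently every class of rank at most $r$ has height at most $h=F_{2d+6}(y)+D(r)$. There are at most $(n+1)^{n^{h+1}}$ terms of height at most $h$, and the bound follows. ∎

Since $D(0)=n$, iterating Lemma 8 gives
$$D(r)\le F_{2d+O(1)}(r+n).\tag{2}$$

### 2.3. Bounding the rank

Put $K=(d+1)2^d$, and define $r_0=0$ and $r_{i+1}=r_i+d\,D(r_i+1)$.

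**Lemma 9.** *Every class of $t$ has rank less than $r_K$.*

*Proof.* From a class of rank $r+m$ there are $2^m$ paths to classes of rank $r$, none of which is a prefix of another. This follows by induction on $m$: go to the end of the thread, and continue with two children of rank $r+m-1$.

Positions taken from the last bundles of two such paths have disjoint subtrees. Otherwise, reading the classes along their common branch would show that one path is a prefix of the other. Now take $m=dD(r+1)$. By (1), at most $m<2^m$ of these bundles contain a keyed position. So one of the paths has a last bundle consisting of free positions.

Suppose that some class has rank at least $r_K$. Then some class has rank exactly $r_K$. Starting there and concatenating paths as above, we obtain a path through classes $z_K,\dots,z_0$ of ranks $r_K,\dots,r_0$. For each $i$, the subpath from $z_{i+1}$ to $z_i$ has a free last bundle.

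Colour $i$ by $\kappa(z_i)$ together with the number of rigid classes strictly before $z_i$ on the path. There are at most $K$ colours, so two indices $j>i$ have the same one.

Consider the subpath from $z_j$ to $z_i$. None of its classes is rigid, except possibly the last. Its last bundle is contained in that of the subpath from $z_{i+1}$ to $z_i$, so it is free. As $\kappa(z_i)=\kappa(z_j)$, we can map this bundle to free positions of $w=z_j$, preserving states. The resulting graft copies no key position. Thus Lemma 7(a) applies, a contradiction. ∎

*Proof of Theorem 6.* By (2), we have $r_{i+1}+n\le F_{2d+O(1)}(r_i+n)$. Iterating $K$ times gives $r_K\le F_{2d+O(1)}(n)$. By Lemma 9 and (2), the term $t$ has at most $D(r_K)\le F_{2d+O(1)}(n)$ classes. By the choice of $t$, so does every accepted term. A term with at most $h$ classes has height at most $h$, hence size at most $n^h$. ∎

**Remark.** If $C$ has no key, as in the model of [9], every position is free. The colouring of Lemma 9 then applies to any path with more than $K$ classes in any accepted term. The graft adds classes and does not lower the height, so it can be repeated. In this case the language is infinite iff it contains a term of height greater than $(d+1)2^d$.

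## 3. From infinite languages to bounded witnesses

The product automaton used after Theorem 6 has an Ackermannian number of states, so it does not give the upper bound of Theorem 1. We instead search for a large term directly, using the following result. Its point is that the threshold $b$ does not appear in the index of $F$.

**Theorem 10.** *Let $b\ge1$. If $L(\mathcal A)$ has a term of size at least $b$, then it has one of size between $b$ and $F_{4d+O(1)}(b+n)$.*

Choose $t\in L(\mathcal A)$ of least size among those of size at least $b$, and fix an accepting run. Let $R$ be the rank of the class of the root. We again treat threads first and the rank second, but now the counters are controlled from the root.

Consider a path $u_0,\dots,u_k,\dots,u_l$ with $1\le k<l$ and $\#X_k\le\#X_l$. A *shortcut* is a graft on $u_0,\dots,u_k$ with $w=u_l$, given by an injective map $\varphi:X_k\to X_l$.

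The positions of $X_l$ lie below those of $X_k$. So in a shortcut no position is the origin of two positions, and the condition on keys in Lemma 7 holds. The size strictly decreases, as the positions of $X_k$ are the origin of none. All positions of classes higher than $u_k$ are retained. Hence the size stays at least $b$ if $u_k$ is preceded by $b$ classes on some path. By minimality, no such shortcut satisfies the remaining hypotheses of Lemma 7 with case (b).

Let $M(r)$ be $b+n$ plus the number of positions in classes of rank at least $r$. Thus $M(R+1)=b+n$.

### 3.1. Shortening threads

**Lemma 11.** $M(r)\le F_{2d+O(1)}(M(r+1))$.

*Proof.* Call a class of rank $r$ an *entry* if it is the class of the root or a child of a class of larger rank. Call it a *junction* if it is a child of two classes of rank $r$. There are at most $nM(r+1)$ entries. The classes of rank $r$ form an acyclic graph of out-degree at most one whose sources are entries. So there are no more junctions than entries.

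A *segment* is a maximal thread $z_0,\dots,z_\ell$, numbered from the top, in which $z_0$ and no other class is an entry or a junction. The classes of rank $r$ are partitioned into at most $2nM(r+1)$ segments. For $i\ge1$, the only class with child $z_i$ is $z_{i-1}$. Hence the bundles along a segment are whole classes.

Suppose that $b\le i<j\le\ell$ and $\#z_i\le\#z_j$. Take the shortcut with $u_0=z_{i-1}$, $k=1$ and $w=z_j$. The class $w$ is not a child of $z_{i-1}$. The only class with child $w$ is $z_{j-1}$, and all its positions are removed and none is copied. So Lemma 7(b) applies, a contradiction.

List the segments by decreasing height of their first class. For a given segment, let $y$ be $M(r+1)$ plus the number of positions in earlier segments. The parents of the positions of $z_0$ are among those counted by $y$. Hence $|z_i|\le n^{i+1}y\le y^{i+2}$.

Apply Lemma 3 to $\#z_b,\dots,\#z_\ell$, with one colour, $m=3$ and initial value $F_3(y)$. This gives $\ell<b+F_{2d+6}(F_3(y))$. The segment has at most $(\ell+1)y^{\ell+2}$ positions, so adding it raises $y$ to at most $F_{2d+O(1)}(y)$. Iterating over at most $2nM(r+1)$ segments proves the lemma. ∎

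Fix $m=2d+O(1)$, with $m\ge3$, such that $F_m$ is a valid bound in Lemma 11. Then
$$M(R-i)\le F_m^{i+1}(b+n)\qquad(0\le i\le R).\tag{3}$$

### 3.2. Lowering the rank

**Lemma 12.** $R\le F_{4d+O(1)}(b+n)$.

*Proof.* Build a path from the class of the root by repeatedly going to the end of the current thread and then to a child of rank one less. It passes through classes $s_1,\dots,s_R$, where $s_i$ has rank $R-i$. The class $p_i$ just before $s_i$ has rank $R-i+1$ and has a second child $s'_i$ of rank $R-i$.

Let $u(i)$ be the last rigid class strictly before $s_i$ on the path, or the class of the root if there is none. Colour $i$ by $u(i)$. There are at most $d+1$ colours. Let $v_i$ count the last bundle of the subpath from $u(i)$ to $s_i$. Its entries are at most $M(R-i)$.

Suppose that $b\le i<j$, $\ u(i)=u(j)$ and $v_i\le v_j$. We claim that $s_j$ is a child of a class of rank at least $R-i$.

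Otherwise, take the shortcut on the subpath from $u(i)$ to $s_i$, with $w=s_j$. No class strictly inside this subpath is rigid, and $w$ is not a child of $p_i$. The set $S$ of Lemma 7(b) contains $s'_i$ and $s_j$. A class with this set of children would have rank at least $R-i$ and child $s_j$, so none exists. Thus Lemma 7(b) applies, a contradiction.

By the claim, for each $i\ge b$ there are at most $nM(R-i)$ such indices $j$. By (3) this number is at most $F_m^{i+2}(b+n)$. Lemma 3 therefore applies to $v_b,\dots,v_R$ with $y=F_m^{b+2}(b+n)$. It gives $R<b+F_{m+2d+3}(y)$. ∎

*Proof of Theorem 10.* By (3), the size of $t$ is at most $M(0)\le F_m^{R+1}(b+n)$. Now apply Lemma 12. ∎

*Proof of the upper bound in Theorem 1.* By Lemma 5 it suffices to treat a conjunctive automaton. Let $b$ be one more than the bound of Theorem 6, and let $b'$ be the bound of Theorem 10 for this $b$. Then $L(\mathcal A)$ is infinite iff it has a term of size between $b$ and $b'$. We enumerate these terms and their labellings by rules. Equivalence of subterms can be tested exhaustively, since derivations preserve height. The total time is elementary in $b'\le F_{4d+O(1)}(n)$, hence at most $F_\omega(O(n))$. ∎

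## 4. From reset machines to TABG

It remains to prove the lower bound. We use the same counting in the opposite direction: a counter is represented by the occurrences of a subterm in a given state, and a key limits each increment to one unit.

A *reset machine* has finitely many control states and counters over $\mathbb N$. Each transition increments a counter, decrements a positive counter, or resets a counter to zero. By [14], it is Ackermann-hard to decide whether a given control state $p_f$ is reachable from a state $p_0$ with all counters at zero.

**Theorem 13.** *Finiteness for TABG is Ackermann-hard, even if $E=\emptyset$ and the global constraint is a single key.*

*Proof.* The alphabet has a constant $\bot$, a unary letter $g$, and a binary letter for each transition. The states are the control states, the counters, $\top$, $\mathsf{key}$ and a final state $q_f$. The rules for $\bot$ and $g$ are
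$$\bot\to p_0,\qquad \bot\to\top,\qquad \bot\to\mathsf{key},\qquad g(p_f)\to q_f,\qquad g(q_f)\to q_f .$$
For a transition $\tau$ from $p$ to $p'$ we have the following rules, all with the brother test $1\approx2$.

- $\tau(p,c)\to p'$ if $\tau$ decrements $c$, and $\tau(p,\top)\to p'$ if $\tau$ is not a decrement.
- $\tau(c,\top)\to c$ for every counter $c$ that $\tau$ does not reset.
- $\tau(\mathsf{key},\top)\to c$ if $\tau$ increments $c$.
- $\tau(\top,\top)\to\top$ and $\tau(\top,\top)\to\mathsf{key}$.

The constraint is $\mathsf{key}\not\approx\mathsf{key}$. Because of $g$, the language is empty or infinite. We show that it is non-empty iff $p_f$ is reachable.

**From terms to executions.** An accepted term has the form $g^m(s_\ell)$, where $s_0=\bot$ and $s_j=\tau_j(s_{j-1},s_{j-1})$. The states on the leftmost branch show that $\tau_1\cdots\tau_\ell$ is a path from $p_0$ to $p_f$.

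Let $n_j(c)$ be the number of occurrences of $s_j$ in state $c$. Then $n_0(c)=0$, and:

- if $\tau_j$ decrements $c$, then $n_j(c)=n_{j-1}(c)-1$;
- if $\tau_j$ increments $c$, then $n_j(c)\le n_{j-1}(c)+1$, since at most one occurrence of $s_{j-1}$ has state $\mathsf{key}$;
- if $\tau_j$ resets $c$, then $n_j(c)=0$;
- otherwise $n_j(c)=n_{j-1}(c)$.

By induction on $j$, the sequence $\tau_1\cdots\tau_j$ can be executed and yields a valuation at least $n_j$.

**From executions to terms.** Let $\tau_1\cdots\tau_\ell$ be an execution reaching $p_f$, with valuations $v_0,\dots,v_\ell$. Build a run on $g(s_\ell)$ from the root down. Whenever $\tau_j$ increments $c$ and $n_j(c)>0$, use $\tau_j(\mathsf{key},\top)\to c$ at exactly one occurrence of $s_j$ in state $c$. At every other occurrence in a counter state $c'$, use $\tau_j(c',\top)\to c'$.

We have $n_\ell=0$, and a downward induction gives $n_j\le v_j$ for all $j$. So no state $c$ is required at a reset of $c$ or at $\bot$, and the construction never blocks. Each $s_j$ has at most one occurrence in state $\mathsf{key}$, so the run is accepting.

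As the class Ackermann is closed under complement, this proves the theorem and completes the proof of Theorem 1. ∎

## 5. Conclusion

Finiteness is decidable for tree automata with arbitrary Boolean combinations of global equality and disequality constraints, keys included. It stays decidable with brother tests and flat theories, and is then Ackermann-complete. Boundedness of a single letter is undecidable even without these two features.

It is shown in [2] that TABG can effectively absorb constraints comparing with a constant the number of positions, or of inequivalent subterms, that reach a state. Our decidability result therefore covers these constraints as well.

The lower bound of Section 4 uses equality tests between brothers. For TAG, Theorem 1 gives decidability and an Ackermannian upper bound, but we have not determined the exact complexity of finiteness for that subclass.
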